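\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ru}{\mathfrak{Ru}}
\newcommand{\Qu}{\mathfrak{Qu}}
\newcommand{\dbar}{\overline{\partial}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\title[Invariance of the twisted Gromov-Taubes series]
{A short proof of the invariance of the twisted Gromov-Taubes series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Spano twisted the Gromov-Taubes series of a closed symplectic $4$-manifold by a surface bundle. He proved that the result is a symplectic invariant, using Taubes' analysis of the bifurcations of holomorphic tori and the equivalence with the Seiberg-Witten invariants. We give a short proof that uses neither. The series is expressed through one integer for each homotopy type of maps from a surface. For tori these integers are determined by rational counts, whose invariance follows from Stokes' theorem. The same argument gives the comparison with twisted Lefschetz zeta functions, with no distinction between types of orbits.
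\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gromov-Taubes series $\GT(X)$ of a closed symplectic $4$-manifold $(X,\omega)$ counts embedded $J$-holomorphic curves for a generic compatible almost complex structure $J$ (\cite{Ta1}). In \cite{Sp}, Spano refines it by means of a surface bundle
\[
F\hookrightarrow W\stackrel{\pi}{\longrightarrow}X.
\]
Each curve $C\subset X$ is weighted by the Gromov-Taubes series of the $4$-manifold $\pi^{-1}(C)$, and the weight of a torus also involves its covers of degree $2$ and $4$. As in \cite{Sp}, we always assume that $[F]\neq0$ in $H_2(W,\R)$, so that these $4$-manifolds are symplectic. This is automatic unless $F$ is a torus. The main result of \cite{Sp} is the following.

\begin{Thm}[{\cite[Theorem 1.1]{Sp}}]\label{T:main}
Let $(W,X,\pi,F)$ be a smooth oriented surface bundle with closed fiber. The twisted series $\GT_\pi(X,\omega,J)$ is the same for all generic $J$, and it is constant along smooth paths of symplectic forms.
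\end{Thm}

The difficulty is that, along a path of almost complex structures, embedded tori can converge to multiple covers. The proof in \cite{Sp} quotes Taubes' classification of these bifurcations and of their effect on signs (\cite[Lemmas 5.8--5.11]{Ta1}), and then checks the weights type by type. It also uses the equivalence of the Gromov-Taubes and Seiberg-Witten invariants (\cite{Ta2}) to show that the weights are well defined.

\begin{Question}
Can one prove Theorem \ref{T:main} without knowing how tori bifurcate, and without gauge theory?
\end{Question}

We show that one can. Section \ref{S:review} recalls the definitions and lists the standard facts that we use. In Section \ref{S:proof} we collect the terms of $\GT_\pi$ according to the homotopy type $a$ of the curves. This produces integers $n(a)$ that do not involve the bundle, and Theorem \ref{T:main} is a quick consequence of the next statement.

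\begin{Thm}\label{T:n}
Each integer $n(a)$ depends only on $a$ and on the deformation class of $\omega$.
\end{Thm}

For tori, let $N(a)$ count \emph{all} holomorphic tori of type $a$, a $d$-fold cover having weight $\pm1/d$. This number is the integral of a closed form over the zero set of a Fredholm section, so it is invariant. An identity between signs shows that $N(a)-n(a)$ is a universal combination of the $n(b)$ for types $b$ of smaller area. Induction finishes the proof. The invariance of the untwisted series is not assumed: it comes out of the same argument.

\medskip

The closest earlier work is that of Ionel and Parker \cite{IP1}. They reproved the invariance of the \emph{untwisted} series by identifying it with a combination of Ruan-Tian invariants (\cite{RT}), through an enumeration of sublattices and the M\"obius function. The idea of comparing Taubes' count with a count of all covers is theirs, and so is the first equality of Lemma \ref{L:signs}. Their counts are indexed by homology classes, whereas the twisted weights depend on homotopy types. Here a triangular system over homotopy types replaces the enumeration, and a direct argument replaces the Ruan-Tian theory.

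The number $N(a)$ is a piece of the genus one Gromov-Witten invariant, and is the analogue of Fuller's index for closed orbits (\cite{Fu}; see \cite{Sa} for this analogy). Refinements of curve counts by the topology of a mapping space also appear, for spheres, in \cite{SW}. The dimension count that we use for the non-toroidal classes is a version of the usual one, due to Ruan and Taubes (see \cite{Ta1} and \cite[Lecture 2]{Mc}).

\medskip

Section \ref{S:zeta} is not needed for Theorem \ref{T:main}. There we deduce from the same identity the comparison between $\GT_\pi$ and the twisted Lefschetz zeta function (\cite[Theorem 1.2]{Sp}). We prove it on the classes of the form $[S^1]\times c$, which are those where the variables of the two series are identified. Remark \ref{R:restriction} shows that this restriction cannot be removed in general.

\section{Review of the twisted Gromov-Taubes invariants}\label{S:review}

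Homology has integer coefficients unless otherwise indicated. For $A\in H_2(X)$ put
\[
k_A:=\tfrac12\big(A\cdot A+c_1(A)\big).
\]
The class $A$ is \emph{toroidal} if $A\cdot A=c_1(A)=0$. The \emph{ray} of a non-torsion class $A$ is the set of classes that are positive multiples of $A$ in $H_2(X,\mathbb{Q})$.

\subsection{Holomorphic curves}
Let $J$ be $\omega$-compatible and let $P\subset X$ be a finite set. We use the following facts. For the first three see \cite{MS} and \cite{We}.

\begin{enumerate}
\item[(H1)] Every non-constant curve covers a simple one. Distinct simple curves have non-negative intersection number, which is zero only if they are disjoint. A simple curve of genus $g$ and class $B$ satisfies the adjunction formula
\begin{equation}\label{E:adj}
B\cdot B=c_1(B)+2g-2+2\nu,
\end{equation}
where the integer $\nu\geq0$ vanishes exactly when the curve is embedded. Equivalently, $k_B=c_1(B)+g-1+\nu$.

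\item[(H2)] A sequence of curves of fixed genus and class, for converging $\omega$ and $J$, has a subsequence converging to a stable map of the same arithmetic genus and class.

\item[(H3)] For generic $(J,P)$, the simple curves of genus $g$ and class $B$ through $\ell$ given points of $P$ are cut out transversely. They form an oriented manifold of dimension $2(c_1(B)+g-1-\ell)$. Over a path $\omega_\tau$, any two pairs can be joined by a generic path $(J_\tau,P_\tau)$, for which the same holds over $0<\tau<1$ with one more dimension. By parity, for a generic pair and at every interior time of a generic path, a simple curve through $\ell\geq0$ of the points satisfies
\begin{equation}\label{E:index}
c_1(B)+g-1\geq\ell.
\end{equation}

\item[(H4)] An embedded holomorphic sphere of square $-1$ persists under small perturbations of $J$ (\cite{HLS}).

\item[(H5)] For generic $J$, every unbranched cover of an embedded holomorphic torus with $c_1=0$ is \emph{non-degenerate}: its normal Cauchy-Riemann operator is invertible (Taubes; see \cite[Theorem 1.3]{GW}).
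\end{enumerate}

By a generic pair we mean one as in (H3) and (H5). Statement (H5) is about a single $J$, and we will assume nothing about the regularity of covers along a path.

The sign of an invertible real-linear Cauchy-Riemann operator is $(-1)^{\mathrm{sf}}$, where $\mathrm{sf}$ is the mod $2$ spectral flow of a path joining it to an invertible complex-linear one. This convention agrees with the orientations in (H3). The mod $2$ spectral flow is additive under direct sums. It vanishes on any path of operators that are linear for fixed complex structures on the source and the target.

Let $C$ be an embedded holomorphic torus in a toroidal class. Its connected unbranched covers $C_\Lambda$ correspond to the subgroups $\Lambda\subset H_1(C)$ of finite index, and we write $\deg\Lambda$ for the index. Let $\epsilon(C_\Lambda)$ be the sign of the normal operator of $C_\Lambda$. For $0\neq\iota\in H^1(C,\Z/2)$, let $\epsilon_\iota(C)$ be the sign of the normal operator of $C$ twisted by the real line bundle $\iota$. This is the sign that Taubes attaches to the double cover $\iota$. Put $I:=\{\iota\mid\epsilon_\iota(C)=-1\}$ and
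\begin{equation}\label{E:c}
c(C,\Lambda):=\begin{cases}
\epsilon(C)&\text{if }\Lambda=H_1(C),\\
-\epsilon(C)&\text{if }\Lambda=\ker\iota\text{ with }\iota\in I,\\
\epsilon(C)&\text{if }\Lambda=2H_1(C)\text{ and }|I|\geq2,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Definition of the twisted series}
By Thurston's construction (\cite{Th}), $W$ carries a closed $2$-form $\alpha$ that is positive on the fibers. Let $u:\Sigma\to X$ be a smooth map from a closed connected oriented surface, whose class $[u]$ is not torsion. Denote by $q:u^*W\to\Sigma$ the pull-back bundle and by $\bar u:u^*W\to W$ the natural map.

Call a symplectic form on $u^*W$ \emph{adapted} if it is positive on the fibers and induces the orientation of the bundle. An example is $\bar u^*\alpha+Kq^*\sigma$, with $\sigma$ an area form and $K$ large. The Thurston forms used in \cite{Sp}, and their pull-backs to covers, are adapted. Using an adapted form, define the \emph{weight}
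\[
G(u):=\sum_{B\in H_2(u^*W)}\GT(u^*W,B)\,z_{\bar u_*B}\,t_{\pi_*\bar u_*B}.
\]
The formal variables $z$ and $t$ are indexed by $H_2(W)$ and $H_2(X)$, and multiply by adding indices.

For $A$ non-toroidal with $k_A\geq 0$, let $\mathcal{M}_A$ be the set of connected embedded curves of class $A$ through $k_A$ generic points, with their signs $\epsilon(C)$. For such an $A$, and for a toroidal ray $\rho$, put
\begin{equation}\label{E:defs}
\Ru_\pi(A):=\sum_{C\in\mathcal{M}_A}\epsilon(C)\,G(C)|_{t=1},
\qquad
Q_\pi(\rho):=\prod_{[C]\in\rho}P_\pi(C),
\end{equation}
where the product is over embedded tori and
\begin{equation}\label{E:P}
P_\pi(C):=\prod_\Lambda G(C_\Lambda)^{c(C,\Lambda)}.
\end{equation}
Formula \eqref{E:P} is the four-case definition of \cite[Section 3.2]{Sp} written in one line. For $B\in\rho$, let $\Qu_\pi(B)$ be the coefficient of $t_B$ in $Q_\pi(\rho)$. The coefficient of $t_A$ in $\GT_\pi(X,\omega,J)$ is then
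\begin{equation}\label{E:GT}
\GT_\pi(X,A):=\sum\kappa\,\prod_i\Ru_\pi(A_i)^{n_i}\prod_j\Qu_\pi(B_j).
\end{equation}
The sum runs over the decompositions $A=\sum n_iA_i+\sum B_j$ into pairwise orthogonal classes. The $A_i$ are distinct and non-toroidal, with $k_{A_i}\geq0$ and with $n_i=1$ unless $A_i\cdot A_i=0$. The $B_j$ lie on distinct toroidal rays. The combinatorial factor $\kappa$ depends only on the $n_i$ and the $k_{A_i}$, and is $1$ if there is no $A_i$. Its exact value plays no role here.

The untwisted series $\GT$ is given by the same formulas, with the weight replaced by $1$ in $\Ru_\pi$ and by $(1-t_{[u]})^{-1}$ in \eqref{E:P}.

\begin{Rmk}\label{R:conventions}
We make explicit two conventions that are implicit in \cite{Sp}.

(1) If $H_2(X)$ has no torsion, a ray is generated by a primitive class $A$, and $\Qu_\pi(mA)$ is the $\Qu_\pi(A,m)$ of \cite{Sp}. With torsion, a class can be a multiple of several primitive classes. Grouping by rays ensures that each torus is counted once.

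(2) An adapted form admits a compatible almost complex structure that makes $q$ holomorphic. By Gromov compactness, every class $B\neq0$ with $\GT(u^*W,B)\neq0$ is represented by a union of curves for this structure. So $B$ has degree $m\geq0$ over $\Sigma$, it is a positive multiple of $[F]$ if $m=0$, and for each $m$ only finitely many such $B$ lie below a given level of $\alpha$. Hence weights of holomorphic curves can be multiplied, and $G(u)$ is a power series in $t_{[u]}$ with constant coefficient in $1+z_{[F]}\Z[[z_{[F]}]]$. This coefficient is $1$ if $F$ has genus at least $2$, since then $k_B<0$ for the positive multiples $B$ of $[F]$. The formulas for $\Qu_\pi$ in \cite{Sp} take it to be $1$. When it is not, as for $F=S^2$, the weights in \eqref{E:P} are understood to be divided by it. The proof below is not affected, since it only uses the homotopy invariance of the weights.
\end{Rmk}

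\section{Invariance of the twisted Gromov-Taubes series}\label{S:proof}

Two maps from closed connected oriented surfaces to $X$ have the same \emph{type} if they are homotopic after an orientation preserving identification of their domains. A type $a$ has a homology class $[a]$.

\begin{Def}
For a type $a$, set
\[
n(a):=\begin{cases}
\displaystyle\sum_{C\in\mathcal{M}_{[a]}\text{ of type }a}\epsilon(C)&\text{if $[a]$ is not toroidal,}\\[4ex]
\displaystyle\sum_{C_\Lambda\text{ of type }a}c(C,\Lambda)&\text{if $[a]$ is toroidal.}
\end{cases}
\]
\end{Def}

Torsion classes contain no non-constant curves, so we ignore them. Throughout this section $\omega_\tau$, $\tau\in[0,1]$, is a smooth path of symplectic forms. Theorem \ref{T:n} consists of Propositions \ref{P:Ru} and \ref{P:Qu}.

\subsection{Non-toroidal classes}

\begin{Prop}\label{P:Ru}
If $A=[a]$ is not toroidal, then $n(a)$ is the same for any generic pairs over $\omega_0$ and $\omega_1$.
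\end{Prop}

\begin{proof}
Along a generic path the sets $\mathcal{M}_A$ form an oriented $1$-dimensional cobordism, on which the type is locally constant. It suffices to show that this cobordism is compact.

Consider a sequence in it that converges to a stable map. The image of the limit is a connected union of distinct simple curves $S_1,\dots,S_r$. Let $B_i$ be their classes, $\nu_i$ their terms in \eqref{E:adj}, and $m_i\geq1$ their multiplicities, so that $A=\sum m_iB_i$. We claim that $r=m_1=1$ and that $S_1$ is embedded.

Suppose first that $A\cdot B_i<0$ for some $i$. Then $B_i\cdot B_i<0$, and \eqref{E:adj} and \eqref{E:index} force $S_i$ to be an embedded sphere of square $-1$. By (H4) it persists, and by (H1) the resulting spheres coincide with the late terms of the sequence. So $A=B_i$, and comparing areas proves the claim.

Suppose now that $A\cdot B_i\geq0$ for all $i$. The limit contains the $k_A$ points, so \eqref{E:adj} and \eqref{E:index} give $k_{B_i}\geq0$ and $k_A\leq\sum(k_{B_i}-\nu_i)$. Expanding $k_A$, we obtain
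\begin{align*}
-2\sum_i\nu_i&\geq 2k_A-2\sum_ik_{B_i}\\
&=2\sum_{i<j}B_i\cdot B_j+\sum_i(m_i-1)\Big(A\cdot B_i+2k_{B_i}+\sum_{j\neq i}B_i\cdot B_j\Big).
\end{align*}
Every term in the last line is non-negative, so all of them vanish, and so do the $\nu_i$. Thus the $S_i$ are embedded and disjoint, and $r=1$. If $m_1>1$ then $B_1\cdot B_1=k_{B_1}=0$, which would make $A$ toroidal. This proves the claim.

By \eqref{E:adj}, $S_1$ has the same genus as the curves of the sequence. Any other components of the limit would then form trees of constant spheres, which stability excludes. So the limit belongs to the cobordism.
\end{proof}

\subsection{Toroidal classes}
Fix a toroidal ray $\rho$.

\begin{Lemma}\label{L:smooth}
If $J$ satisfies \eqref{E:index}, every stable map of genus one with class in $\rho$ is an unbranched cover of an embedded torus.
\end{Lemma}

\begin{proof}
Each non-constant component covers a simple sphere, which has $c_1\geq1$, or a simple torus, which has $c_1\geq0$. The total $c_1$ is zero, so no sphere occurs. Hence there is just one non-constant component, it has genus one, and stability excludes other components. The cover is unbranched by the Riemann-Hurwitz formula, and its image is embedded by \eqref{E:adj}.
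\end{proof}

Call $J$ \emph{$\rho$-regular} if every stable map of genus one with class in $\rho$ is a non-degenerate unbranched cover of an embedded torus. By Lemma \ref{L:smooth} and (H5), a generic $J$ is $\rho$-regular. For $J$ $\rho$-regular and $[a]\in\rho$, define
\[
N(a):=\sum_{C_\Lambda\text{ of type }a}\frac{\epsilon(C_\Lambda)}{\deg\Lambda}.
\]
Non-degenerate curves are isolated, so by (H2) the sums defining $N(a)$ and $n(a)$ are finite.

\begin{Lemma}\label{L:N}
The number $N(a)$ is the same for any $\rho$-regular $J_0$ and $J_1$ compatible with $\omega_0$ and $\omega_1$.
\end{Lemma}

\begin{proof}
We give the domain an origin and a level structure, so that multiple covers have no automorphisms.

Let $T=\R^2/\Z^2$, and let $\mathbb{H}$ be the upper half-plane of translation invariant positive complex structures on $T$. The kernel $\Gamma$ of $\SL_2(\Z)\to\SL_2(\Z/3)$ has index $24$ and no torsion, so it acts freely and properly on $\mathbb{H}$. Therefore
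\[
\mathcal{B}:=\big(\mathbb{H}\times\{u\in W^{3,2}(T,X)\text{ of type }a\}\big)/\Gamma
\]
is a Hilbert manifold, and $\mathrm{ev}(j,u):=u(0)$ is a smooth map $\mathcal{B}\to X$. Fix a closed $2$-form $\eta$ on $X$ with $\eta([a])=1$.

Join $J_0$ to $J_1$ by a generic path. Then $\dbar(j,u,\tau):=du+J_\tau\circ du\circ j$ is a smooth Fredholm section of a Hilbert bundle over $\mathcal{B}\times[0,1]$, of index $2$ for fixed $\tau$. Along its zero set $Z$, the determinant line is oriented as usual, by deforming the linearization for fixed $\tau$ to its complex-linear part. By (H2), Lemma \ref{L:smooth} and the regularity of the ends, the solutions form a compact family up to the reparametrization group $T\rtimes\SL_2(\Z)$. Since $T$ is compact and $\Gamma$ has finite index, $Z$ is compact.

\smallskip
\emph{The ends.} Let $Z_\tau$ be the zero set at time $\tau\in\{0,1\}$, and let $C_\Lambda$ be a cover of type $a$. The deck transformations of $C_\Lambda$ are translations. Hence its parametrizations form one copy of $C$ for each element of $\SL_2(\Z)$, and these give $24$ copies in $Z_\tau$. Each is mapped diffeomorphically onto $C$ by $\mathrm{ev}$.

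On the variations of $j$ and the variations of $u$ tangent to $C$, the linearization of $\dbar$ is complex-linear. It maps them onto the tangential $(0,1)$-forms, with kernel the infinitesimal translations. On the quotient it induces the normal operator of $C_\Lambda$, which is invertible. So each copy is cut out transversely, and its orientation is $\epsilon(C_\Lambda)$ times that of $C$. As $\eta([C])=1/\deg\Lambda$, we get
\begin{equation}\label{E:integral}
\int_{Z_\tau}\mathrm{ev}^*\eta=24\,N(a)\qquad\text{for }J=J_\tau,\ \tau=0,1.
\end{equation}

\emph{The cobordism.} Since $Z$ is compact and the ends are transverse, there are smooth sections $e_1,\dots,e_r$ that vanish near $\tau=0,1$ and span the cokernel of the linearization at every point of $Z$. Near $Z\times\{0\}$, the zeros of $\dbar+\sum\lambda_ie_i$ in $\mathcal{B}\times[0,1]\times\R^r$ then form an oriented manifold $M$ of dimension $r+3$, with boundary at $\tau=0,1$. Let $U$ be a compact neighborhood of $Z\times\{0\}$ in $M$. On the topological frontier of $U$, the function $|\lambda|$ has a positive lower bound. Hence the level set in $U$ of a small regular value of $\lambda$ is a compact oriented $3$-manifold with boundary $Z_1-Z_0$. By Stokes' theorem the two integrals in \eqref{E:integral} agree.
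\end{proof}

The next lemma explains the exponents \eqref{E:c}: they invert the sign function on the poset of covers. Its first equality is in \cite[Section 4]{IP1}.

\begin{Lemma}\label{L:signs}
Let $C$ be an embedded holomorphic torus in a toroidal class, all of whose unbranched covers are non-degenerate. For every $\Lambda$,
\[
\epsilon(C_\Lambda)=\epsilon(C)\prod_{\iota\neq0,\ \iota|_\Lambda=0}\epsilon_\iota(C)
=\sum_{\Lambda'\supseteq\Lambda}c(C,\Lambda')\deg\Lambda'.
\]
\end{Lemma}

\begin{proof}
The normal bundle of $C$ has degree zero, so it has a holomorphic structure of infinite order in $\mathrm{Pic}^0(C)$. The corresponding complex-linear operator is invertible on every finite cover. Join it to the normal operator of $C$ by a segment, and pull this path back to $C_\Lambda$.

The pulled back path commutes with the abelian deck group $\Delta=H_1(C)/\Lambda$, so it splits along the real isotypic components of $\Delta$. The trivial character contributes $\epsilon(C)$ to the sign, and a character $\iota$ of order two contributes $\epsilon_\iota(C)$. On any other component $\R[\Delta]$ acts through a copy of $\mathbb{C}$. All the operators of the path are linear for this complex structure, so the contribution is $+1$. This is the first equality.

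Let $p$ be the number of $\iota\in I$ that vanish on $\Lambda$. Two distinct non-zero classes $\iota$ vanish on $\Lambda$ exactly when $\Lambda\subset2H_1(C)$, and then all three do. So, by \eqref{E:c}, the sum on the right is $\epsilon(C)(1-2p)$ if $p\in\{0,1\}$, and $\epsilon(C)(1-2p+4)$ if $p\in\{2,3\}$. In both cases it equals $\epsilon(C)(-1)^p$.
\end{proof}

\begin{Prop}\label{P:Qu}
If $[a]\in\rho$, then $n(a)$ is the same for any $\rho$-regular $J_0$ and $J_1$ compatible with $\omega_0$ and $\omega_1$.
\end{Prop}

\begin{proof}
Given a type $b$ of tori with $[b]\in\rho$, choose a map of type $b$. Let $m(b,a)$ be the sum of the reciprocals of the degrees of its connected covers of type $a$. This number is purely topological. By Lemma \ref{L:signs},
\[
N(a)=\sum_{C_\Lambda\text{ of type }a}\ \sum_{\Lambda'\supseteq\Lambda}\frac{c(C,\Lambda')}{[\Lambda':\Lambda]}
=\sum_b m(b,a)\,n(b),
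\]
where we grouped the finitely many terms by the type $b$ of $C_{\Lambda'}$.

Since $[a]$ is not torsion, $m(a,a)=1$. If $b\neq a$ and $m(b,a)\neq0$, then $[a]=d[b]$ with $d\geq2$. The result now follows from Lemma \ref{L:N}, by induction on the divisibility of $[a]$ in $H_2(X)/\text{torsion}$.
\end{proof}

\subsection{Proof of the symplectic invariance}

\begin{proof}[Proof of Theorem \ref{T:main}]
For any weights that depend only on the type, collecting terms in \eqref{E:defs} and \eqref{E:P} gives
\begin{equation}\label{E:collect}
\Ru_\pi(A)=\sum_{[a]=A}n(a)\,G(a)|_{t=1},
\qquad
Q_\pi(\rho)=\prod_{[a]\in\rho}G(a)^{n(a)}.
\end{equation}
These are invariant by Theorem \ref{T:n}. So is \eqref{E:GT}, because $c_1$ is constant along a deformation. In particular the untwisted series is a deformation invariant of every closed symplectic $4$-manifold. It remains to check that the twisted weight $G(u)$ depends only on the type of $u$.

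Let $\sigma$ be an area form on $\Sigma$. If a $2$-form $\beta$ on $u^*W$ is positive on the fibers, then $\beta\wedge q^*\sigma>0$ and
\[
(\beta+Kq^*\sigma)^2=\beta^2+2K\,\beta\wedge q^*\sigma.
\]
Hence any two adapted forms are deformation equivalent: add $Kq^*\sigma$ to both, let $K$ grow from $0$ to a large value, and then interpolate linearly. By the untwisted case, $G(u)$ does not depend on the adapted form.

Finally, a homotopy from $u_0$ to $u_1$ gives an isomorphism of oriented bundles $u_0^*W\cong u_1^*W$ under which $\bar u_0$ and $\bar u_1$ are homotopic. It takes adapted forms to adapted forms, so $G(u_0)=G(u_1)$. The same holds for an orientation preserving reparametrization.
\end{proof}

\section{Mapping tori and twisted Lefschetz zeta functions}\label{S:zeta}

Let $Y$ be the mapping torus of an orientation preserving diffeomorphism $\phi$ of a closed surface $S$. After an isotopy, $\phi$ preserves an area form $\Omega$ and all its periodic orbits are non-degenerate. Put $X=S^1\times Y$ and $\omega=ds\wedge d\theta+\Omega$. Here $s$ is the coordinate on $S^1$, $\theta$ is the suspension coordinate, and $\Omega$ is extended with kernel $\langle\partial_s,\partial_\theta\rangle$. Let $(V,Y,\pi,F)$ be a bundle of closed oriented surfaces with $[F]\neq0$ in $H_2(V,\R)$, and let $\Pi=\mathrm{Id}\times\pi:S^1\times V\to X$.

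Write $\varepsilon$ for Lefschetz signs. For a simple orbit $\delta$ of $\phi$, the manifold $\pi^{-1}(\delta)$ is the mapping torus of a non-degenerate diffeomorphism $\psi_\delta$ of $F$. Put
\[
L_n(\delta):=\sum_{x\in\mathrm{Fix}(\psi_\delta^n)}\varepsilon(\gamma_x)\,z_{[\gamma_x]}\in\Z[H_1(V)],
\]
where $\gamma_x$ is the orbit of period $n$ through $x$. By the Lefschetz formula with local coefficients (\cite{Fr}), this does not depend on the choice of $\psi_\delta$. The twisted zeta function of \cite{Sp}, written as a sum over periodic points and with the period variable set to $1$, is
\[
\zeta_\pi(\phi):=\exp\Big(\sum_{\delta\text{ simple}}\ \sum_{n\geq1}\varepsilon(\delta^n)\,L_n(\delta)\,\frac{t_{[\delta]}^n}{n}\Big).
\]

A \emph{product class} is a class $[S^1]\times c$ in $H_2(S^1\times Y)$ or in $H_2(S^1\times V)$. We identify its variable with that of $c$. For a series $f$, let $f^\times$ be the sum of the monomials of $f$ that involve only product classes.

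\begin{Thm}[cf.\ {\cite[Theorem 1.2]{Sp}}]\label{T:zeta}
We have $\GT_\Pi(X,\omega)^\times=\zeta_\pi(\phi)$.
\end{Thm}

\begin{proof}
We first recall the curves in $X$, following \cite[Section 2.6]{Hu}. Take a compatible $S^1$-invariant $J$ that preserves the tangent planes of the fibers $S$ and has $J\partial_s=\partial_\theta$. The form $\Omega$ is positive on every complex line other than $\langle\partial_s,\partial_\theta\rangle$, and it integrates to zero on product classes. So the class $A$ of a stable map satisfies $\Omega(A)\geq0$. Equality holds exactly when $A$ is a product class, and then the non-constant components cover tori $C_\delta=S^1\times\delta$, with $\delta$ simple.

The normal operator of $C_\delta$ has the form $\partial_s-D$, with $D$ a self-adjoint operator on $\delta$ whose solutions are those of the linearized flow. On any cover or twist, an operator of this form satisfies
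\[
\|(\partial_s-D)\xi\|^2=\|\partial_s\xi\|^2+\|D\xi\|^2,
\]
so its kernel consists of sections independent of $s$. Hence all the covers of $C_\delta$ are non-degenerate, and $J$ is $\rho$-regular for every ray $\rho$ of product classes. Now deform $D$ to a complex-linear operator through self-adjoint ones. If $\iota$ is non-trivial on the factor $S^1$, the twisted operator never has a kernel, so $\epsilon_\iota(C_\delta)=+1$. On $S^1\times\delta^n$ the spectral flow is that of $D$ on $\delta^n$, so $\epsilon(S^1\times\delta^n)=\varepsilon(\delta^n)$.

By \eqref{E:c}, only covers of the form $S^1\times\delta^k$ can then have a non-zero exponent, which we call $c_k(\delta)$. Lemma \ref{L:signs} reads $\sum_{k\mid n}k\,c_k(\delta)=\varepsilon(\delta^n)$. Equivalently, for formal variables $y_n$,
\begin{equation}\label{E:resum}
\sum_{k\geq1}c_k(\delta)\sum_{m\geq1}\frac{y_{km}}{m}=\sum_{n\geq1}\varepsilon(\delta^n)\frac{y_n}{n}.
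\end{equation}

By Theorem \ref{T:n} and (H2), any class $[a]$ with $n(a)\neq0$ contains a $J$-holomorphic stable map. So $\Omega([a])\geq0$, with equality only for product classes. By \eqref{E:collect}, when $A$ is a product class only rays of product classes contribute to \eqref{E:GT}. These rays are toroidal and pairwise orthogonal, and by Proposition \ref{P:Qu} we may compute their contributions with $J$. Thus
\begin{equation}\label{E:product}
\GT_\Pi(X)^\times=\Big(\prod_\delta\prod_kG(S^1\times\delta^k)^{c_k(\delta)}\Big)^\times.
\end{equation}
The same holds with the untwisted weights. In that case \eqref{E:resum}, with $y_n=t_{[\delta]}^n$, gives the known formula (\cite{IP2}, \cite{Hu})
\begin{equation}\label{E:untwisted}
\log\GT(X)^\times=\sum_{\delta}\sum_{n\geq1}\varepsilon(\delta^n)\frac{t_{[\delta]}^n}{n}
=\sum_{m\geq1}\frac1m\sum_{x\in\mathrm{Fix}(\phi^m)}\varepsilon(\gamma_x)\,t_{[\gamma_x]}.
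\end{equation}

Now let $\alpha$ be a closed $2$-form on $V$ that is positive on the fibers. Take for $\psi_\delta$ a non-degenerate Hamiltonian perturbation of the holonomy of $\alpha$ along $\delta$. The bundle over $S^1\times\delta^k$ is the product of $S^1$ with the mapping torus of $\psi_\delta^k$. The discussion above applies to it, with $[\alpha]$ in the role of $[\Omega]$. So every $z_B$ that occurs in $G(S^1\times\delta^k)$ has $\alpha(B)\geq0$, with equality exactly for product classes. Therefore $f\mapsto f^\times$ is multiplicative on these weights. Moreover \eqref{E:untwisted}, applied to $\psi_\delta^k$, gives
\[
\log G(S^1\times\delta^k)^\times=\sum_{m\geq1}\frac{L_{km}(\delta)\,t_{[\delta]}^{km}}{m}.
\]
Insert this in \eqref{E:product} and apply \eqref{E:resum} with $y_n=L_n(\delta)\,t_{[\delta]}^n$.
\end{proof}

\begin{Rmk}\label{R:restriction}
In \cite{Sp} the equality is stated for the whole series, when $S$ and $F$ have genus at least $2$. However, other classes can contribute. The following example, which is not used elsewhere, relies on Seiberg-Witten theory.

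Suppose that $S$ has genus $g\geq2$ and that $b_1(Y)=1$, as happens for the hyperelliptic involution. Then $X$ is aspherical, with $b_2^+=1$ and $b_1=2$. Let $\mu\in H_1(Y)$ satisfy $\mu\cdot[S]=1$, and take $A=m\,[S^1]\times\mu+[S]$ with $m\geq2g-1$. If $K_X$ is the canonical class, then $K_X-A$ has negative degree over the base torus, so $\GT(X,K_X-A)=0$. The wall crossing formula (\cite{LL}) and \cite{Ta2} then give
\[
\GT(X,A)=\pm\tfrac12(2A-K_X)\cdot[S]=\pm(m-g+1)\neq0.
\]
Since $A\cdot A>0$, $b_2^+=1$ and there are no holomorphic spheres, only the trivial decomposition of $A$ contributes to \eqref{E:GT}. So $z_0t_A$ has a non-zero coefficient in $\GT_\Pi(X,\omega)$, although $A$ is not a product class.
\end{Rmk}

\end{document}
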